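\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{\mathbb I}
\newcommand{\bs}{\boldsymbol s}
\DeclareMathOperator{\per}{per}

\title{The exchange of a square and a rectangle.\\
A short proof of the dimension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'edaride and Bertazzon showed that the aperiodic sets of a family of
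piecewise isometries have, almost surely, the same Hausdorff dimension.
We deduce this theorem from one first return computation and the Lebesgue
density theorem. We then write the dimension as the integral of an explicit
function, which recovers their exact values and sharpens their bounds.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background}

For many piecewise isometries of the plane, the periodic points form islands
which accumulate on a fractal set. An early example was analysed by Adler,
Kitchens and Tresser \cite{AKT}. Hooper \cite{Hooper} and Schwartz
\cite{Schwartz} found families of such maps which are stable under
renormalization.

B\'edaride and Bertazzon \cite{BB} studied a family of maps which exchange a
square and a rectangle. Their main theorem says that the Hausdorff dimension
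of the aperiodic set takes one value $\bs$ for almost every parameter. Their
proof starts with an induction scheme. They code the aperiodic set by a
Sturmian subshift in order to put a measure on it. They accelerate the
renormalization map, find an invariant density through a natural extension,
and prove ergodicity. Finally they apply the theorems of Oseledets and
Furstenberg--Kesten to a matrix cocycle, and bound the dimension from both
sides.

Our proof keeps the induction, which a symmetry reduces to a single case,
and a zero-one law for the parameter. It needs no subshift, no invariant
measure, no ergodic theorem and no dimension estimate. The principle is due
to Schwartz. He remarked that the dimension of the limit set of the octagonal
PETs is invariant under renormalization, hence almost surely constant, though
of unknown value \cite[Theorem 1.5 and Remark (iii)]{Schwartz}. We carry this
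out for the family of \cite{BB}, including the question of measurability.

A separate short argument then gives the value of $\bs$. The cocycle is
replaced by a scalar product formula, as in the ergodic proof of L\'evy's
theorem on continued fractions \cite{Bill}. To our knowledge the resulting
integral formula is new.

The induction scheme and the interval map $Q$ used below both appear in
\cite[Sections 3 and 4.5]{BB}. We prove everything that we need about them.
The map $Q$ is the even continued fraction map, whose invariant density and
ergodicity are due to Schweiger \cite{Schweiger}.

\subsection{An informal description of the proof}

We only watch the orbits when they are in the unit square. Up to a half turn,
every map of the family then becomes a map $F_t$ with two rectangular pieces:

\begin{center}
\begin{tikzpicture}[scale=2.8]
\fill[blue!25] (0,.37) rectangle (1,1);
\fill[red!40] (0,0) rectangle (1,.37);
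\draw (0,0) rectangle (1,1); \draw (0,.37)--(1,.37);
\draw[dashed] (.37,0)--(.37,.37);
\node at (.5,.68) {$\cU_t$}; \node at (.68,.18) {$\cB_t$};
\node[left] at (0,.37) {$t$}; \node[below] at (.37,0) {$t$};
\draw[->] (1.2,.5)--(1.7,.5); \node[above] at (1.45,.5) {$F_t$};
\begin{scope}[shift={(1.9,0)}]
\fill[blue!25] (.37,0) rectangle (1,1);
\fill[red!40] (0,0) rectangle (.37,1);
\draw (0,0) rectangle (1,1); \draw (.37,0)--(.37,1);
\node[below] at (.37,0) {$t$};
\end{scope}
\end{tikzpicture}
\end{center}

The first return of $F_t$ to the corner square of side $t$ is a small copy of
$F_{Q(t)}$, where $Q(t)$ is the distance from $1/t$ to the even integers.
Such a first return does not change the dimension of the aperiodic set. So
the dimension is a $Q$-invariant function of $t$, and a measurable invariant
function is almost everywhere constant.

\subsection{Outline}

Section \ref{sec:def} contains the definitions and the statements. The first
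return maps are computed in Section \ref{sec:ind}. Section \ref{sec:ren}
proves the zero-one law and ends the proof of the main theorem. The rest of
the paper concerns the value of the dimension: the formula is proved in
Section \ref{sec:dim} and used in Section \ref{sec:num}. The Appendix recalls
the ergodic theorem needed for the formula.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dynamical system and its aperiodic set}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition of the maps}

Let $\II$ be the set of irrational numbers of $]0,1[$. The Lebesgue measure
of a subset $E$ of the line or of the plane is written $|E|$. Put
$f_{-1}(x)=x$ and $f_1(x)=1-x$. For
$\omega=(\theta,\eps)\in\II\times\{-1,1\}$, the map of \cite{BB} is
\[
T_\omega(x,y)=
\begin{cases}
\big(1+\theta-y,\,f_\eps(x)\big) & \text{on } \cC={]0,1[}^2,\\
(x-1,\,1-y) & \text{on } \mathcal R_\theta={]1,1+\theta[}\times{]0,1[}.
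\end{cases}
\]
``Almost every $\omega$'' means both values of $\eps$ and Lebesgue almost
every $\theta$. Thus nothing is lost by leaving out the rational parameters.

\subsection{The aperiodic set}

In this paper a {\bf piecewise isometry} is an injective map $T$, defined on
finitely many disjoint open rectangles, and isometric on each of them. A point
$z$ is {\bf regular} if all its forward iterates are defined. Its least period
is then denoted by $\per(z)$, with $\per(z)=\infty$ if $z$ is not periodic.
By injectivity, $\per(Tz)=\per(z)$. For all the maps below, the points of the
domain which are not regular lie on countably many segments.

\begin{definition}\label{def:K}
The {\bf aperiodic set} of $T$ is the compact set
\[
\cK(T)=\bigcap_{p\ge1}\overline{\{z \text{ regular} : \per(z)>p\}}.
\]
It consists of the limits of sequences of regular points whose periods tend
to infinity. We write $\cK_\omega=\cK(T_\omega)$.
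\end{definition}

\begin{remark}
In \cite{BB}, the set $\cK_\omega$ is defined in the same way, with the period
of $z$ replaced by the period $q$ of its itinerary through $\cC$ and
$\mathcal R_\theta$. This gives the same set, because $q\le\per(z)\le4q$.
The first inequality is clear. If $q$ is finite, then $T_\omega^q$ acts on all
the points $T_\omega^{jq}z$ as a single isometry $g$, whose linear part is a
symmetry of the square. Hence $g^4$ is a translation. It has a bounded orbit,
so it is the identity.
\end{remark}

\subsection{Statement of the results}

The main theorem is \cite[Theorem 2.10]{BB}.

\begin{theorem}[B\'edaride--Bertazzon]\label{thm:main}
The function $\omega\mapsto\dim_H\cK_\omega$ agrees almost everywhere with a
constant $\bs$.
\end{theorem}

To describe $\bs$, define $Q:\II\to\II$ by
$Q(t)=\operatorname{dist}(1/t,2\mathbb Z)$. With $n=\lfloor1/t\rfloor$, this
means
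\begin{equation}\label{eq:Q}
1/t=n+Q(t)\ \text{ if $n$ is even},\qquad
1/t=n+1-Q(t)\ \text{ if $n$ is odd}.
\end{equation}
For $t\in\II$ we always write
\[
t_k=Q^k(t),\qquad n_k=\lfloor1/t_k\rfloor,\qquad \rho_k=t_0t_1\cdots t_{k-1}.
\]
We will see in Section \ref{sub:eta} that the following continued fraction
converges:
\[
\eta(t)=\cfrac{1}{2n_0+\cfrac{(-1)^{n_0}}{2n_1+\cfrac{(-1)^{n_1}}{2n_2+\cdots}}}\,.
\]

\begin{theorem}\label{thm:formula}
For almost every $\omega$, the Hausdorff and box-counting dimensions of
$\cK_\omega$ are both equal to
\[
\bs=-\frac{8}{\pi^2}\int_0^1\frac{\ln\eta(t)}{1-t^2}\,dt .
\]
\end{theorem}

The next statement contains \cite[Corollary 1]{BB}, where the bounds are
$1.07$ and $1.55$.

\begin{corollary}\label{cor:num}
The constant satisfies $1.18\le\bs\le1.47$. For each integer $m\ge1$,
\[
\dim_H\cK_\omega=
\begin{cases}
-\dfrac{\ln\big(2m+\sqrt{4m^2+1}\big)}{\ln\big(\sqrt{m^2+1}-m\big)}
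 & \text{if } \omega=\big(\sqrt{m^2+1}-m,\,-1\big),\\[3ex]
-\dfrac{\ln\big(2m+1+2\sqrt{m^2+m}\big)}{\ln\big(m+1-\sqrt{m(m+2)}\big)}
 & \text{if } \omega=\big(\sqrt{m(m+2)}-m,\,1\big).
\end{cases}
\]
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Induction}\label{sec:ind}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{First return maps and dimension}

\begin{definition}\label{def:ind}
Let $T$ and $T'$ be piecewise isometries. We say that $T$ {\bf induces} $T'$
on a set $Y$ if the following holds.
\begin{itemize}
\item The regular points of $T'$ are the regular points of $T$ which lie in
$Y$, and on these points $T'$ is the first return map of $T$ to $Y$.
\item There is an integer $L$ such that each regular point $z$ of $T$ has
period at most $L$, or satisfies $T^jz\in Y$ for some $1\le j\le L$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:return}
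If $T$ induces $T'$, then $\cK(T)$ and $\cK(T')$ have the same Hausdorff
dimension, and the same upper box-counting dimension.
\end{lemma}

\begin{proof}
The two periods of a regular point of $Y$ satisfy
$\per_{T'}\le\per_T\le L\per_{T'}$. Hence $\cK(T')\subset\cK(T)$.

Conversely, let $z=\lim z_i$ with $\per_T(z_i)\to\infty$. The maps
$T,\dots,T^L$ are made of finitely many isometries. Along a subsequence, one of
these isometries $g$ sends each $z_i$ to a point of its orbit which lies in
$Y$. Then $\per_{T'}(gz_i)\to\infty$, so $gz\in\cK(T')$. Thus $\cK(T)$ is
covered by the finitely many sets $g^{-1}\cK(T')$.
\end{proof}

\subsection{First return to the unit square}

The map $T_\omega$ sends a point $(x,y)$ of $\cC$ into $\cC$ if $y>\theta$,
into $\mathcal R_\theta$ if $y<\theta$, and out of its domain if $y=\theta$.
It sends $\mathcal R_\theta$ into $\cC$. So it induces on $\cC$ the map
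\begin{equation}\label{eq:G}
G_{(\theta,\eps)}(x,y)=
\begin{cases}
\big(1+\theta-y,\,f_\eps(x)\big) & \text{if } y>\theta,\\
\big(\theta-y,\,f_{-\eps}(x)\big) & \text{if } y<\theta.
\end{cases}
\end{equation}
Put $F_t=G_{(t,-1)}$ and $\cK_t=\cK(F_t)$. Explicitly,
\[
F_t(x,y)=
\begin{cases}
(1+t-y,\,x) & \text{on } \cU_t={]0,1[}\times{]t,1[},\\
(t-y,\,1-x) & \text{on } \cB_t={]0,1[}\times{]0,t[}.
\end{cases}
\]
Let $J(x,y)=(1-x,1-y)$ be the half turn of $\cC$. If $t=1-\theta$, then
$F_tJ(x,y)$ equals $(y-\theta,x)$ for $y>\theta$, and $(1-\theta+y,1-x)$ for
$y<\theta$. Applying $J$ once more gives
\begin{equation}\label{eq:sym}
G_{(\theta,1)}=J\circ F_{1-\theta}\circ J .
\end{equation}
Hence it is enough to study the maps $F_t$.

\subsection{First return to the corner}

\begin{proposition}\label{prop:ind}
Let $t\in\II$ and $n=\lfloor1/t\rfloor$. There is a similitude $\varphi_t$ from
$\cC$ onto $Y={]0,t[}^2$ with the following properties.
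\begin{enumerate}
\item The map $F_t$ induces $\varphi_t\circ F_{Q(t)}\circ\varphi_t^{-1}$ on
$Y$. The regular orbits which avoid $Y$ have period at most $4$.
\item Until its return to $Y$, a point of $\varphi_t(\cB_{Q(t)})$ has the
itinerary $\cB_t(\cU_t\cB_t)^j$, where $j$ is the even element of $\{n-1,n\}$.
The same holds for $\varphi_t(\cU_{Q(t)})$ with the odd element.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $F_t$ turns the square ${]t,1[}^2$ by a quarter turn, and it sends
$\cB_t$ onto the strip $V={]0,t[}\times{]0,1[}$. A point of $V$ with $y>t$ is
sent to $(1+t-y,x)\in\cB_t\setminus Y$, so that
\begin{equation}\label{eq:down}
F_t^2(x,y)=(t-x,\,y-t)\qquad\text{for } 0<x<t<y<1 .
\end{equation}
The points of $\cU_t$ with $x=t$ are not regular. Hence a regular point outside
${]t,1[}^2$ lies in $\cB_t\cup V$, and by \eqref{eq:down} it visits $Y$ at some
time between $1$ and $2n+1$.

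Let $\psi(x,y)=(ty,tx)$. For $(x,y)\in\cC$ we have
$F_t\psi(x,y)=\psi(1/t-y,\,1-x)$. By \eqref{eq:down}, up to the return to $Y$,
\[
F_t^{2j+1}\psi(x,y)=\psi\big(1/t-y-j,\ f_{(-1)^j}(x)\big).
\]
Put $\theta=1/t-n$. The return takes place for $j=n-1$ if $y>\theta$, and for
$j=n$ if $y<\theta$. If $y=\theta$, the orbit reaches the height $t$ and stops.
Comparing with \eqref{eq:G}, we see that $F_t$ induces
$\psi\circ G_{(\theta,(-1)^{n-1})}\circ\psi^{-1}$ on $Y$.

If $n$ is even, then $Q(t)=\theta$ and we take $\varphi_t=\psi$. If $n$ is odd,
then $Q(t)=1-\theta$ and, by \eqref{eq:sym}, we take $\varphi_t=\psi\circ J$.
The piece $\varphi_t(\cB_{Q(t)})$ corresponds to $y<\theta$ in the first case,
and to $y>\theta$ in the second. In both cases its value of $j$ is even.
\end{proof}

Lemma \ref{lem:return} now gives the following.

\begin{corollary}\label{cor:inv}
For $\omega=(\theta,\eps)$ and $t=f_\eps(\theta)$, the sets $\cK_\omega$,
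$\cK_t$ and $\cK_{Q(t)}$ have the same Hausdorff dimension, and the same upper
box-counting dimension.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The renormalization map}\label{sec:ren}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A zero-one law}

For $t>1/2$ we have $Q(t)=2-1/t$, that is,
\begin{equation}\label{eq:parab}
\frac1{1-Q(t)}=\frac1{1-t}-1 .
\end{equation}
Therefore every orbit of $Q$ visits $]0,1/2[$ infinitely often, and
$\rho_k\to0$. The next proof is the classical argument of Knopp \cite{Knopp}.

\begin{lemma}\label{lem:01}
If $E\subset\II$ is a Borel set with $Q(E)\subset E$, then $|E|=0$ or $|E|=1$.
\end{lemma}

\begin{proof}
Assume $|E|>0$. Let $t\in E$ be a density point of $E$, and let $k$ be such
that $t_k<1/2$. By \eqref{eq:Q}, each $t_j$ is the image of $t_{j+1}$ under a
map $y\mapsto1/(2a\pm y)$, with $a$ a positive integer. Such a map sends
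$]-1,1[$ into $]0,1[$ and is a right inverse of $Q$ on $\II$. By composition we
get a homography $\gamma$, with no pole in $]-1,1[$, such that
\[
Q^k\circ\gamma=\mathrm{id}\ \text{ on } \II,\qquad \gamma(t_k)=t,\qquad
|\gamma'(t_k)|=\rho_k^2 .
\]
Thus $|\gamma'(y)|=c\,(1+\beta y)^{-2}$ with $|\beta|\le1$, and this varies by
a factor at most $4$ on $]0,1/2[$. In particular the interval
$I_k=\gamma({]0,1/2[})$, which contains $t$, has length at most $2\rho_k^2$.

Let $Z=(\II\cap{]0,1/2[})\setminus E$. Since $Q^k(E)\subset E$, we have
$\gamma(Z)\subset I_k\setminus E$. Hence
\[
\frac{|Z|}{1/2}\le4\,\frac{|I_k\setminus E|}{|I_k|}.
\]
The right side tends to $0$ as $k\to\infty$, so $|Z|=0$. Finally
$Q(y)=1/y-2$ on $]1/3,1/2[$, and this formula defines a diffeomorphism onto
$]0,1[$. So $Q(E)$ has full measure, and so has $E$.
\end{proof}

\subsection{Measurability of the dimension}

General results of the following kind are in \cite{MM}. Here a direct check is
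short.

\begin{lemma}\label{lem:borel}
The function $d(t)=\dim_H\cK_t$ is Borel on $\II$.
\end{lemma}

\begin{proof}
The pairs $(t,z)$ such that $F_tz,\dots,F_t^pz$ are defined and different from
$z$ form an open set, and the regular points of $F_t$ are dense in $\cC$. So it
is an open condition on $t$ that a given open set contains a regular point of
period greater than $p$. A compact set meets $\cK_t$ if and only if, for every
$p$, its open $1/p$-neighbourhood contains such a point. Applying this to
$[0,1]^2\setminus O$, we see that $\{t:\cK_t\subset O\}$ is Borel for each open
set $O$.

Since $\cK_t$ is compact, $d(t)<\alpha$ holds if and only if there is a
rational $\beta\in{]0,\alpha[}$ with the following property: for every $j\ge1$,
the set $\cK_t$ lies in a finite union of open discs, with rational centres and
rational radii $\delta_\ell$, such that $\sum\delta_\ell^\beta<1/j$. All these
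quantifiers range over countable sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Corollary \ref{cor:inv} we have $d\circ Q=d$. By Lemmas \ref{lem:borel} and
\ref{lem:01}, each set $\{d<\alpha\}$ has measure $0$ or $1$. Hence $d$ is
almost everywhere equal to a constant $\bs$. The theorem follows, since
$\dim_H\cK_{(\theta,\eps)}=d(f_\eps(\theta))$ and $f_\eps$ preserves the
Lebesgue measure. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Value of the Hausdorff dimension}\label{sec:dim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Towers}

Fix $t\in\II$ and put $\Phi_k=\varphi_{t_0}\circ\dots\circ\varphi_{t_{k-1}}$.
The squares $\cC_k=\Phi_k(\cC)$ are nested and have side $\rho_k$. By
Proposition \ref{prop:ind} and induction on $k$, the first return map of $F_t$
to $\cC_k$ is $\Phi_kF_{t_k}\Phi_k^{-1}$, and each of the rectangles
$\Phi_k(\cB_{t_k})$ and $\Phi_k(\cU_{t_k})$ moves rigidly until it returns. Let
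$b_k$ and $u_k$ be their return times, and put
\[
N_k=b_k+u_k,\qquad D_k=b_k-u_k,\qquad h_k=\min(b_k,u_k).
\]
The second part of the proposition gives $b_{k+1}=b_k+jN_k$ and
$u_{k+1}=b_k+j'N_k$, where $\{j,j'\}=\{n_k-1,n_k\}$ and $j$ is even. Hence
\begin{equation}\label{eq:rec}
N_{k+1}=2n_kN_k+D_k,\qquad D_{k+1}=(-1)^{n_k}N_k,\qquad N_0=2,\quad D_0=0 .
\end{equation}
Moreover $h_{k+1}=b_k+(n_k-1)N_k$, so that
\begin{equation}\label{eq:h}
h_{k+1}\ge h_k\ \text{ for all } k,\qquad
h_{k+1}\ge N_k\ge2h_k\ \text{ if } t_k<1/2 .
\end{equation}
In particular $h_k\to\infty$.

\begin{definition}
The {\bf floors of level $k$} are the $N_k$ open rectangles
\[
F_t^j\Phi_k(\cB_{t_k})\quad(0\le j<b_k),\qquad\quad
F_t^j\Phi_k(\cU_{t_k})\quad(0\le j<u_k).
\]
They form two {\bf towers}. The closure of their union is denoted by $\cW_k$.
\end{definition}

The floors of level $k$ are pairwise disjoint, because $F_t$ is injective and
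$b_k,u_k$ are first return times. Their sides are parallel to the axes.

\begin{lemma}\label{lem:W}
Each $\cW_k$ satisfies $F_t^{-1}\cW_k=\cW_k$ up to a null set. The sets $\cW_k$
decrease, and their intersection is $\cK_t$.
\end{lemma}

\begin{proof}
Up to null sets, $\cW_k$ contains $\cC_k$ and is mapped into itself. As $F_t$
is injective and preserves area, the first assertion follows.

Let $O_k$ be the set of regular points whose orbit meets $\cC_k$. It contains
the regular points of the floors. If $z\in O_k$, some iterate of $F_t$ sends a
neighbourhood of $z$ into $\cC_k$. By invariance, almost all of this
neighbourhood lies in the closed set $\cW_k$, so $z\in\cW_k$. Thus
$\cW_k=\overline{O_k}$, and these sets decrease.

The points of $O_k$ have period at least $h_k$, which gives
$\bigcap_k\cW_k\subset\cK_t$. The orbit of any other regular point meets
$\cC_j$ and avoids $\cC_{j+1}$ for some $j<k$. By Proposition \ref{prop:ind},
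its period is at most $4N_j$. So the periods are bounded outside $O_k$, and
$\cK_t\subset\cW_k$.
\end{proof}

\subsection{Upper and lower bounds}

Let $k_0<k_1<\cdots$ be the integers $k$ such that $t_k<1/2$. Put
$r_i=\rho_{k_i}$ and $M_i=N_{k_i}$. The lower bound below is the mass
distribution principle \cite[Chapter 4]{Falconer}, with the area in $\cW_m$
playing the role of the mass.

\begin{proposition}\label{prop:dim}
Assume that $\frac1i\ln M_i\to\lambda$ and $-\frac1i\ln r_i\to\chi$, with
$\lambda$ and $\chi$ positive and finite. Then
$\dim_H\cK_t=\overline{\dim}_B\,\cK_t=\lambda/\chi$.
\end{proposition}

\begin{proof}
The sides of a floor of level $k$ are among $\rho_k$, $\rho_kt_k$ and
$\rho_k(1-t_k)$. For $k=k_i$ they all lie in $[r_{i+1},r_i]$. So, for
$r_i\le r<r_{i-1}$, the set $\cK_t$ is covered by $M_i$ squares of side $r$.
This gives $\overline{\dim}_B\,\cK_t\le\lambda/\chi$.

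Now let $0<\alpha<\lambda/\chi$. Choose $i_0\ge1$ such that
$1/M_{i-1}\le r_{i+2}^\alpha$ for all $i\ge i_0$. Consider a finite cover of
$\cK_t$ by open squares $S_\ell$, parallel to the axes, of sides
$\delta_\ell<r_{i_0+1}$. By Lemma \ref{lem:W} and compactness, these squares
cover $\cW_m$ for all large $m$.

Fix $\ell$, and let $i\ge i_0$ be such that $r_{i+2}\le\delta_\ell<r_{i+1}$.
By \eqref{eq:h}, each tower of level $k_i$ has at least $M_{i-1}$ floors. These
floors are disjoint, and they all meet the invariant set $\cW_m$ in the same
area. So each of them meets $\cW_m$ in an area at most $|\cW_m|/M_{i-1}$.

A floor of level $k_i$ which meets $S_\ell$ contains a corner of $S_\ell$,
because its sides are longer than $\delta_\ell$. So there are at most four such
floors. For $m\ge k_i$ we have $\cW_m\subset\cW_{k_i}$, and therefore
\[
|S_\ell\cap\cW_m|\le\frac{4\,|\cW_m|}{M_{i-1}}\le4\,\delta_\ell^\alpha\,|\cW_m| .
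\]
Taking $m$ large and summing over $\ell$, we get
$\sum\delta_\ell^\alpha\ge1/4$. As $\cK_t$ is compact, this proves
$\dim_H\cK_t\ge\alpha$.
\end{proof}

\subsection{Two lemmas on the function $\eta$}\label{sub:eta}

For $n\ge1$, the map $g_n(y)=1/(2n+(-1)^ny)$ sends $[0,1]$ into $]0,1]$ and is
$1$-Lipschitz. For $n\ge2$ it is bounded by $1/4$ and is $1/16$-Lipschitz.
Since $n_k\ge2$ infinitely often, the nested intervals
$g_{n_0}\circ\dots\circ g_{n_k}([0,1])$ shrink to a point, which is $\eta(t)$.
The function $\eta$ is Borel, and
\begin{equation}\label{eq:eta}
\frac1{\eta(t)}=2n+(-1)^n\,\eta(Q(t)),\qquad n=\lfloor1/t\rfloor .
\end{equation}

The first lemma takes the place of the matrix cocycle.

\begin{lemma}\label{lem:prod}
If $t_k<1/2$, then $\ 1\le N_k\,\eta(t_0)\cdots\eta(t_{k-1})\le3$.
\end{lemma}

\begin{proof}
Put $H_k=N_k+\eta(t_k)D_k$ for all $k$. By \eqref{eq:rec} and \eqref{eq:eta},
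\[
H_{k+1}=\big(2n_k+(-1)^{n_k}\eta(t_{k+1})\big)N_k+D_k=H_k/\eta(t_k).
\]
Hence $H_k\,\eta(t_0)\cdots\eta(t_{k-1})=H_0=2$. If $t_k<1/2$, then
$\eta(t_k)\le1/4$. Since $|D_k|\le N_k$, we get
$\frac34N_k\le H_k\le\frac54N_k$.
\end{proof}

\begin{lemma}\label{lem:comp}
We have
\[
\frac32\le\frac t{\eta(t)}\le2\quad\text{if } t<\frac12,\qquad\qquad
1\le\frac t{\eta(t)}\le1+\frac23(1-t)\quad\text{if } t>\frac12 .
\]
\end{lemma}

\begin{proof}
Write $n=n_0$, $\eta=\eta(t)$ and $\eta_1=\eta(t_1)$. We use \eqref{eq:Q} and
\eqref{eq:eta} throughout.

$\bullet$ We first show that $t/2\le\eta\le t$ for all $t$. If $n\ge2$, then
$1/\eta\ge2n-1\ge n+1>1/t$. If $n=1$, then $t=g_1(t_1)$ and $\eta=g_1(\eta_1)$,
and $g_1$ is increasing. So $\eta\le t$, by induction on the entry time $k_0$.
It follows that $1/\eta\le2n+t_1\le2/t$ for even $n$. For odd $n$ we have
$1/\eta\le2n\le2/t$.

$\bullet$ Let $t<1/2$. If $n$ is even, then
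$1/\eta\ge2n+t_1/2\ge\frac32(n+t_1)$. If $n$ is odd, then $n\ge3$ and
$1/\eta\ge2n-t_1\ge\frac32(n+1-t_1)$. In both cases $t/\eta\ge3/2$.

$\bullet$ Put $\Delta(t)=\frac1{1-t}-\frac1{1-\eta}$. For $t<1/2$, the bound
$\eta\ge t/2$ gives $\Delta(t)\le\frac{t}{(1-t)(2-t)}\le\frac23$. For $t>1/2$,
the identity $\frac1{1-g_1(y)}=1+\frac1{1-y}$ gives $\Delta(t)=\Delta(t_1)$.
Hence $\Delta\le2/3$ everywhere. If $t>1/2$, then $\eta=g_1(\eta_1)\ge1/2$, and
\[
\frac t\eta-1=\Delta(t)\,(1-t)\,\frac{1-\eta}\eta\le\frac23(1-t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

Let $d\mu=dt/(1-t^2)$. We have
\[
\kappa:=\mu({]0,1/2[})=\frac{\ln3}2,\qquad
-\int\ln t\,d\mu=\sum_{j\ge0}\frac1{(2j+1)^2}=\frac{\pi^2}8 .
\]
By Lemma \ref{lem:comp}, the function $\ln(t/\eta(t))$ is nonnegative and
$\mu$-integrable. So $\ln\eta$ is $\mu$-integrable too. By definition of $r_i$
and by Lemma \ref{lem:prod},
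\begin{equation}\label{eq:sums}
-\ln r_i=-\sum_{k<k_i}\ln t_k,\qquad
\ln M_i=-\sum_{k<k_i}\ln\eta(t_k)+O(1).
\end{equation}
Exactly $i$ of the points $t_k$ with $k<k_i$ lie in $]0,1/2[$. Thus Hopf's
theorem (see the Appendix) shows that, for almost every $t$, the hypothesis of
Proposition \ref{prop:dim} holds with
\[
\chi=\frac{\pi^2}{8\kappa},\qquad\lambda=-\frac1\kappa\int\ln\eta\,d\mu .
\]
Corollary \ref{cor:inv} transfers the conclusion to $\cK_\omega$. The lower
box-counting dimension lies between the two dimensions just computed, so it
has the same value. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical values}\label{sec:num}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Corollary \ref{cor:num}.

\subsection{Typical parameters}

Theorem \ref{thm:formula} can be written
$\bs=1+\frac8{\pi^2}\int\ln(t/\eta(t))\,d\mu$. We apply Lemma \ref{lem:comp},
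the inequality $\ln(1+x)\le x$, and the equality
$\int_{1/2}^1(1-t)\,d\mu=\ln\frac43$. This gives
\[
1.18<1+\frac4{\pi^2}\,\ln3\,\ln\frac32\ \le\ \bs\ \le\
1+\frac4{\pi^2}\Big(\ln3\,\ln2+\frac43\ln\frac43\Big)<1.47 .
\]

\begin{remark}
A regular periodic point has a neighbourhood on which the periods are bounded.
So $\cK_\omega$ differs from the set of regular non-periodic points only inside
a countable union of segments. Since $\bs>1$, the latter set also has Hausdorff
dimension $\bs$ for almost every $\omega$.
\end{remark}

\subsection{Self-similar parameters}

Suppose that $Q(t)=t$. Then $t<1/2$ by \eqref{eq:parab}, and $k_i=i$. By
\eqref{eq:sums} and Proposition \ref{prop:dim},
\[
\dim_H\cK_t=\frac{\ln\eta(t)}{\ln t}.
\]
Moreover \eqref{eq:eta} becomes a quadratic equation for
$\eta=\eta(t)\in{]0,1]}$.
\begin{itemize}
\item If $\omega=(\sqrt{m^2+1}-m,-1)$, then $t=\theta$ satisfies $1/t=2m+t$.
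So $Q(t)=t$ and $n=2m$. The equation $1/\eta=4m+\eta$ gives
$1/\eta=2m+\sqrt{4m^2+1}$.
\item If $\omega=(\sqrt{m(m+2)}-m,1)$, then $t=1-\theta=m+1-\sqrt{m(m+2)}$
satisfies $1/t=2m+2-t$. So $Q(t)=t$ and $n=2m+1$. The equation
$1/\eta=4m+2-\eta$ gives $1/\eta=2m+1+2\sqrt{m^2+m}$.
\end{itemize}
With Corollary \ref{cor:inv}, these are the two announced values. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on the ratio ergodic theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following classical result \cite[Section 2.2]{Aaronson} is used for
Theorem \ref{thm:formula}, but not for Theorem \ref{thm:main}.

\begin{theorem}[Hopf]
Let $Q$ preserve a $\sigma$-finite measure $\mu$. Assume that $Q$ is
conservative and ergodic, that is, each set of positive measure is visited by
almost every orbit. If $f\in L^1(\mu)$ and $0<\mu(A)<\infty$, then for almost
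every $t$,
\[
\lim_{m\to\infty}
\frac{\sum_{k<m}f(Q^kt)}{\operatorname{card}\{k<m: Q^kt\in A\}}
=\frac1{\mu(A)}\int f\,d\mu .
\]
\end{theorem}

Let us check the hypotheses for our map $Q$ and for $d\mu=dt/(1-t^2)$. For
$0<y<1$, the preimage of $]0,y[$ consists of the irrational points of the
intervals $\big]\frac1{2a+y},\frac1{2a-y}\big[$, $a\ge1$. Its measure is the
telescoping sum
\[
\frac12\sum_{a\ge1}\Big(\ln\frac{2a-1+y}{2a-1-y}-\ln\frac{2a+1+y}{2a+1-y}\Big)
=\frac12\ln\frac{1+y}{1-y}=\mu({]0,y[}).
\]
So $\mu$ is invariant. Next, let $A$ be a Borel set of positive measure. The
points whose orbit avoids $A$ form a Borel set $E$, disjoint from $A$, with
$Q(E)\subset E$. By Lemma \ref{lem:01}, this set is null.

\end{document}
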